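\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bF{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\sD{\mathscr{D}}
\def\hh{\widehat h}
\DeclareMathOperator{\im}{Im}

\title{Dualities of Vafa-Witten Partition Functions at Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wrapping $N$ M5 branes on a K\"ahler surface $S$ gives a relative 2d theory whose partition vector is identified with the completed refined Vafa-Witten partition function. Chen, Cui, Haghighat and Sun showed that for $N=2$ and $S=\bF_2$ the absolute partition function is invariant under $\bZ_2$ gauging at a special K\"ahler class. We classify the dualities of the partition vector for every $N\ge2$, every Hirzebruch or del Pezzo surface and every K\"ahler class. Two partition vectors agree up to an automorphism of the anyon group of the SymTFT if and only if this automorphism is induced by an isometry of $H^2(S,\bZ)$ relating the two K\"ahler classes. The main step is that the holomorphic anomaly has a pole at a root of unity of order $N-1$, whose residue is the Siegel-Narain theta function of $S$. As a consequence we find all self-dual points, and prove invariance under $\bZ_N$ gauging on Hirzebruch surfaces exactly at these points.
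\end{abstract}

\tableofcontents

\section{Introduction}

The 6d $(2,0)$ theory of $N$ M5 branes on $T^2\times S$ has two low energy descriptions. For small $T^2$ it is the twisted $\mathcal N=4$ Yang-Mills theory of Vafa and Witten \cite{VW}, and for small $S$ it is a 2d $\mathcal N=(0,4)$ theory $T_N[S]$ \cite{MSW}. Since the 6d theory is relative \cite{Witten}, both produce a vector of partition functions, labeled by the 't~Hooft flux. When $b_2^+(S)=1$ this vector depends on the K\"ahler class $J$ and is not holomorphic \cite{VW,DPW}. On Hirzebruch and del Pezzo surfaces its holomorphic part can be computed at any rank \cite{Man11,Moz,Man14}. The non-holomorphic completion was found at rank two in \cite{VW,ManH}, and its general form was obtained in \cite{AMP,A1,A2} and developed recently in \cite{AC}.

From the 2d point of view $J$ is a coupling. It was proposed in \cite{CCHW,BDH}, using the symmetry TFT (SymTFT) of the compactification \cite{GHP}, that the mapping class group of $S$ acts by dualities, and that its fixed points carry duality defects. Chen, Cui, Haghighat and Sun \cite{CCHS} tested this on the Vafa-Witten (VW) partition function at rank two. They proved invariance under $\bZ_2$ gauging at one K\"ahler class of $\bF_2$, and compared shadows to argue that there is no other rank two example on $\bF_l$ with $l\geq1$. At higher rank some symmetries are known, notably Weyl invariance \cite{MNVW} and the fiber-base duality in the canonical chamber \cite{A1}. To our knowledge there has been no classification beyond the rank two Hirzebruch case. The comparison of shadows does not extend directly, because the rank $N$ anomaly involves the partition functions of all lower ranks.

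Our goal is to give this classification for all $N$ on all Hirzebruch and del Pezzo surfaces. We show that the dualities of the partition vector are exactly those coming from the mapping class group. In particular, the partition vector at any single rank $N\geq2$ determines $J$ up to that group. That mapping classes give dualities follows by combining known wall-crossing and blow-up formulas with the Riemann-Roch theorem. The main new result is the converse. To prove it we tune the refinement parameter to a root of unity at which $N-1$ coincident branes produce a pole. The residue of the anomaly there is an ordinary theta function, from which we reconstruct the lattice $H^2(S,\bZ)$ together with $J$.

All statements concern the completed refined partition function on $T^2$. Its invariance under gauging is necessary for a duality defect \cite{CLSWY}. Thus, given the 2d-4d correspondence, we exclude duality defects away from the self-dual points and verify their signature at these points. We do not construct the defects as operators.

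In Section \ref{sec:general} we recall the SymTFT and the VW partition function, and then state and prove the classification. Sections \ref{sec:F} and \ref{sec:dP} work out the self-dual points of Hirzebruch and del Pezzo surfaces. The appendices contain the analytic estimates, a lemma on lattices, and the case $N=2$.

\section{Dualities of 6d SCFTs on four-manifolds}\label{sec:general}

Throughout, $S$ is a Hirzebruch surface $\bF_l$ with $l\geq0$ or a del Pezzo surface $dP_l$ with $0\le l\le8$, where $dP_0=\bP^2$. We write $\Lambda=H^2(S,\bZ)$, $K$ for the canonical class and $\chi$ for the Euler number. On $\bF_l$ we use the basis $f,b$ with $f^2=0$, $f\cdot b=1$, $b^2=-l$ and $K=-(l+2)f-2b$. On $dP_l$ we use the orthogonal basis $h,e_1,\dots,e_l$ with $h^2=1$, $e_i^2=-1$ and $K=-3h+\sum e_i$. The space of couplings is
\begin{equation}
 \cC=\{J\in\Lambda\otimes\mathbb R:\ J\text{ nef},\ J^2=1\}.
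\end{equation}
We include the boundary of the K\"ahler cone because the self-dual point of \cite{CCHS} lies there. Every $J\in\cC$ satisfies $K\cdot J<0$ and defines a positive definite form
\begin{equation}\label{majorant}
 |\xi|_J^2=2(J\cdot\xi)^2-\xi^2 .
\end{equation}
Every element of the isometry group $O(\Lambda)$ is induced by a diffeomorphism of $S$ \cite{Wall}, and we refer to $O(\Lambda)$ as the mapping class group. The reflection in a vector $v$ is denoted by $s_v$.

\subsection{Symmetry TFT}

The SymTFT of $T_N[S]$ is an abelian Chern-Simons theory with anyon group $\sD=\Lambda/N\Lambda$ and braiding $\exp(2\pi i\,\mu\cdot\nu/N)$ \cite{CCHW,CCHS}. The component of the partition vector labeled by $\mu\in\sD$ is identified with the VW partition function $\hh_{N,\mu}(J)$. An absolute theory is specified by a polarization, that is, a subgroup $L=L^\perp$ of $\sD$. Topological manipulations such as gauging act by automorphisms of $\sD$.

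Accordingly, we call $\phi\in\mathrm{Aut}(\sD)$ a \emph{duality from $J$ to $J'$} if
\begin{equation}\label{duality}
 \hh_{N,\phi\mu}(J')=\varepsilon_\mu\,\hh_{N,\mu}(J)\qquad\text{for all }\mu\in\sD,
\end{equation}
with constant phases $\varepsilon_\mu$. The phases leave room for counterterms, and we do not assume that $\phi$ preserves the braiding. For $J'=J$ we speak of a self-duality. A self-duality with $\phi L\neq L$ is the signature of a non-invertible duality defect in the absolute theory $L$.

\subsection{Vafa-Witten theory}

Let $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$, $\tau=\tau_1+i\tau_2$ and $\beta=\im z/\tau_2$. Let $\mathfrak M_J(r,c,c_2)$ be the stack of slope semistable torsion free sheaves of rank $r$ and Chern classes $c,c_2$. Its virtual Poincar\'e function $P$ is normalized by $P(\mathbb A^1)=y^2$. The basic holomorphic series is
\begin{equation}
 H_{r,c}(J)=\sum_{c_2}y^{r^2-2r^2\Delta}\,P\big(\mathfrak M_J(r,c,c_2)\big)\,q^{r\Delta-r\chi/24},
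 \qquad r\Delta=c_2-\frac{r-1}{2r}c^2 .
\end{equation}
It depends only on $c$ modulo $r\Lambda$. The rank one series $H_1$ is a nonzero constant times $\theta_1(\tau,2z)^{-1}\eta(\tau)^{3-\chi}$.

By a decomposition $\gamma$ of $(N,\mu)$ we mean an ordered list $(r_1,\mu_1),\dots,(r_n,\mu_n)$ with $n\geq1$, $r_i\geq1$, $\mu_i\in\Lambda$, $\sum r_i=N$ and $\sum\mu_i=\mu$. We attach to it
\begin{equation}
 x_i=\frac{\mu_i}{r_i}-\frac\mu N,\qquad
 X_\gamma=y^{\sum_{i<j}r_ir_jK\cdot(x_i-x_j)}\;q^{-\frac12\sum_ir_ix_i^2}.
\end{equation}
The symbol $[\,\cdot\,]$ equals $1$ if the enclosed statement holds and $0$ otherwise. We will use the following three results.

\begin{itemize}
\item The wall-crossing formula \cite{Joyce,Moz,Man14}. For $J_0,J\in\cC$,
\begin{equation}\label{WC}
 H_{N,\mu}(J)=\sum_\gamma\prod_{k=1}^{n-1}\Big([J_0\cdot x_k>J_0\cdot x_{k+1}]-\Big[\sum_{i\le k}r_iJ\cdot x_i>0\Big]\Big)X_\gamma\prod_{i=1}^nH_{r_i,\mu_i}(J_0).
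\end{equation}
On $\bF_l$ one may also take $J_0=f$, with the coefficients expanded in $y^{-1}$.

\item Mozgovoy's theorem \cite[Theorem 1.1]{Moz}, conjectured in \cite{Man11}. On $\bF_l$ the series $H_{r,c}(f)$ vanishes unless $r$ divides $f\cdot c$, and in that case it is independent of $c$ and $l$.

\item The blow-up formula \cite{Yosh,Gott,Moz}. Let $\pi:S\to S_0$ contract a $(-1)$-curve $e$. Then
\begin{equation}\label{BU}
\begin{aligned}
 H^S_{r,\pi^*c-ke}(\pi^*J)&=B_{r,k}\,H^{S_0}_{r,c}(J),\\
 B_{r,k}&=\frac1{\eta(\tau)^r}\sum_{m\in\bZ^r,\ \sum m_i=k}q^{\frac12(\sum m_i^2-k^2/r)}\,y^{\sum_{i<j}(m_i-m_j)}.
\end{aligned}
\end{equation}
The substitution $m_i\to-m_{r+1-i}$ shows that $B_{r,-k}=B_{r,k}$.
\end{itemize}

\paragraph{Modular completion}
We write the VW partition function as
\begin{equation}\label{hhat}
 \hh_{N,\mu}(J)=\sum_\gamma\Phi_\gamma\,X_\gamma\prod_{i=1}^nH_{r_i,\mu_i}(J),\qquad
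 \Phi_\gamma=\bigg\langle\prod_{k=1}^{n-1}\Big([a_k>a_{k+1}]-\Big[\sum_{i\le k}r_it_i>0\Big]\Big)\bigg\rangle .
\end{equation}
Here $a_i=J\cdot x_i$, and $\langle\,\cdot\,\rangle$ is the normalized average over the hyperplane $\sum r_it_i=0$ with weight
\begin{equation}\label{gauss}
 \exp\Big(-2\pi\tau_2\sum_ir_i\,(t_i-a_i+\beta\,n_iK\cdot J)^2\Big),\qquad n_i=\sum_{j>i}r_j-\sum_{j<i}r_j .
\end{equation}
The function being averaged is Arthur's truncation kernel \cite{Arthur}, and Gaussian averages of products of signs are the generalized error functions of \cite{ABMP}.

Equation \eqref{hhat} is the completion of \cite{A1,A2,AC}, expanded around $J$ instead of $f$. To see this, multiply out the product in $\Phi_\gamma$. The chosen factors $[\sum r_it_i>0]$ cut $\gamma$ into blocks, and their average depends only on the total charges of the blocks. Inside each block there remains the Harder-Narasimhan sum $\sum\prod_k[a_k>a_{k+1}]\,X\prod H(J)$, whose independence of $J$ is the content of \eqref{WC}. We may therefore replace $J$ by $f$ in the first bracket and in the series $H$, which gives the theta series of \cite[Section 2.4]{A2}. On $dP_l$, where $f=h-e_1$, that reference takes $J$ in the plane spanned by $K$ and $f$. We use \eqref{hhat} as the definition for all $J\in\cC$. Its modular properties play no role in the proofs.

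For $n=2$, put $\xi=x_1-x_2$ and $E(u)=2\int_0^ue^{-\pi t^2}dt$. Then
\begin{equation}\label{twobody}
\begin{aligned}
 X_\gamma&=y^{r_1r_2K\cdot\xi}\,q^{-r_1r_2\xi^2/2N},\\
 \Phi_\gamma&=[J\cdot\xi>0]-\frac12-\frac12E\Big(\sqrt{2\tau_2r_1r_2/N}\,(J\cdot\xi-N\beta K\cdot J)\Big).
\end{aligned}
\end{equation}
At $N=2$ this is the error function appearing in \cite[Appendix C]{CCHS}. Since $\partial_{\bar z}\beta=i/2\tau_2$,
\begin{equation}\label{dPhi}
 \partial_{\bar z}\Phi_\gamma=i\,K\cdot J\,\sqrt{\frac{Nr_1r_2}{2\tau_2}}\;
 \exp\Big(-\frac{2\pi\tau_2r_1r_2}N(J\cdot\xi-N\beta K\cdot J)^2\Big).
\end{equation}
We show in Appendix \ref{app:analytic} that all these series converge for $|\im z|<1$ and large $\tau_2$, away from poles at rational $z$. Identities such as \eqref{duality} are understood in this region.

\subsection{Dualities of $T_N[S]$}\label{sec:theorem}

\begin{theorem}
Let $N\geq2$, $J,J'\in\cC$ and $\phi\in\mathrm{Aut}(\Lambda/N\Lambda)$. Then $\phi$ is a duality from $J$ to $J'$ if and only if there is $g\in O(\Lambda)$ with
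\begin{equation}
 g\equiv\phi\pmod N,\qquad gJ=\pm J' .
\end{equation}
In that case \eqref{duality} holds with all $\varepsilon_\mu=1$.
\end{theorem}

We first reduce to surfaces with $-K$ ample. Let $\epsilon\in\{0,1\}$ be the parity of $l$. The map $f\mapsto f$, $b\mapsto b-\frac{l-\epsilon}2f$ identifies the lattice of $\bF_l$ with that of $\bF_\epsilon$. It preserves $K$ and embeds one nef cone in the other. By Mozgovoy's theorem and \eqref{WC} with $J_0=f$, it identifies the series $H$, and hence also $\hh$. As $\bF_1=dP_1$, we may assume that $S$ is $\bF_0$ or $dP_l$.

\subsubsection*{Isometries give dualities:}

We treat three special types of isometry and then show that they suffice.

\emph{(a) Charge conjugation.} Reversing the order of a decomposition and negating all $\mu_i$ preserves $X_\gamma$, $\Phi_\gamma$ and the kernel of \eqref{WC}. The identity $H_{r,-c}=H_{r,c}$ holds at $f$, so it holds on Hirzebruch surfaces for all $J$. By \eqref{BU} it passes from $\bF_1$ to $\bP^2$, and from there to $dP_l$ at $J=h$. By \eqref{WC} it then holds for all $J$. Therefore $\hh_{N,-\mu}(J)=\hh_{N,\mu}(J)$.

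\emph{(b) Isometries $w$ that fix $K$.} On $\bF_0$ the only nontrivial one exchanges the two rulings and is an automorphism of the surface. On $dP_l$, equations \eqref{BU} and \eqref{WC} express $H_{r,c}(J)$ through the series of $\bP^2$ and the coordinates of $c$ and $J$ in the basis $h,e_i$. The classes $we_i$ are again disjoint $(-1)$-curves, and contracting them gives $\bP^2$ with line class $wh$ \cite{Manin}. The same expression is thus valid in the basis $wh,we_i$, so that $H_{r,wc}(wJ)=H_{r,c}(J)$. As $X_\gamma$ and $\Phi_\gamma$ are also invariant, $\hh_{N,w\mu}(wJ)=\hh_{N,\mu}(J)$.

\emph{(c) The reflection in a $(-1)$-curve $e$ with $J\cdot e=0$.} Contract $e$, and write $J=\pi^*J_0$ and $\mu_i=\pi^*c_i-k_ie$. The kernel $\Phi_\gamma$ does not depend on the $k_i$. Concatenating the summation variables in \eqref{BU} gives
\begin{equation}
 \sum_{k_1+\dots+k_n=k}y^{\sum_{i<j}(r_jk_i-r_ik_j)}\,q^{\frac12(\sum k_i^2/r_i-k^2/N)}\prod_iB_{r_i,k_i}=B_{N,k}.
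\end{equation}
Hence $\hh^S_{N,\pi^*c-ke}(J)=B_{N,k}\,\hh^{S_0}_{N,c}(J_0)$, which is the completed blow-up formula of \cite{A2}. It is even in $k$, so $s_e$ is a self-duality.

Now let $g\in O(\Lambda)$ satisfy $gJ=\pm J'$. By (a) we may take the sign to be positive. Both $K$ and $gK$ are characteristic, so
\begin{equation}
 D=\tfrac12(K-gK)
\end{equation}
is integral. It satisfies $D\cdot(D-K)=0$, which gives $\chi(\mathcal O(D))=1$ by Riemann-Roch. The class $K-D$ is not effective, because $2(K-D)\cdot J'=K\cdot J'+K\cdot J<0$. Thus $D$ is effective or zero, and
\begin{equation}
 0\le2D\cdot J'=K\cdot J'-K\cdot J .
\end{equation}
The same argument for $g^{-1}$ gives the opposite inequality, so $D\cdot J'=0$.

The components $C_i$ of $D$ are then orthogonal to $J'$ and span a negative definite lattice. Since $-K$ is ample, they are disjoint $(-1)$-curves. Writing $D=\sum m_iC_i$, the equation $D\cdot(D-K)=0$ becomes $\sum m_i(1-m_i)=0$, so all $m_i=1$. It follows that $\prod s_{C_i}$ maps $K$ to $K-2D=gK$. Therefore
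\begin{equation}\label{factor}
 g=\Big(\prod_is_{C_i}\Big)w,\qquad wK=K,\qquad wJ=J',\qquad J'\cdot C_i=0 ,
\end{equation}
and $g$ is a duality with trivial phases by (b) and (c). The same proof applies to the holomorphic series $H_{N,\mu}$.

\subsubsection*{Dualities come from isometries:}

Assume $N\geq3$. The case $N=2$ is treated in Appendix \ref{app:two}. Set
\begin{equation}
 d=N-1,\qquad z_0=\frac1{2d},
\end{equation}
so that $y^2$ is a primitive $d$-th root of unity at $z_0$. In Appendix \ref{app:analytic} we show that $H_{r,c}(J)$ is regular at $z_0$ for $r<d$, whereas
\begin{equation}\label{residue}
 \lim_{z\to z_0}(z-z_0)H_{d,c}(J)=[c\in d\Lambda]\,C(\tau),\qquad C(\tau)=\frac{(-1)^d}{4\pi i\,d^2\,\eta(d\tau)^\chi}.
\end{equation}
This pole is the $d$-fold cover contribution of a single brane.

Apply $(z-z_0)\partial_{\bar z}$ to \eqref{hhat} and let $z\to z_0$. The term with $n=1$ is meromorphic and drops out. A term in which all ranks are smaller than $d$ is smooth at $z_0$ and tends to zero. Only the decomposition $(1,\mu-d\lambda),(d,d\lambda)$ with $\lambda\in\Lambda$ and its reverse are left. For the first, $\xi=\mu-N\lambda$ runs over the whole class $\mu+N\Lambda$. The reverse has the opposite $\xi$ and contributes equally, since $y^d=-1$ and $\beta=0$ at $z_0$. Using \eqref{twobody}, \eqref{dPhi} and $K\cdot\xi\equiv\xi^2\pmod 2$, we obtain
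\begin{equation}\label{key}
 \lim_{z\to z_0}(z-z_0)\,\partial_{\bar z}\hh_{N,\mu}(J)
 =i\sqrt{\frac{2Nd}{\tau_2}}\;C(\tau)\,H_1(\tau,z_0)\;(K\cdot J)\;\vartheta_\mu(J),
\end{equation}
where
\begin{equation}
 \vartheta_\mu(J)=\sum_{\xi\in\mu+N\Lambda}(-1)^{\xi^2}\exp\Big(-\frac{\pi d}N\big(i\tau_1\,\xi^2+\tau_2\,|\xi|_J^2\big)\Big)
\end{equation}
is a Siegel-Narain theta function of $\Lambda$. The factor in front of $(K\cdot J)\vartheta_\mu(J)$ is nonzero and independent of $\mu$ and $J$.

The exponentials belonging to different pairs $(\xi^2,|\xi|_J)$ can be separated, first by their decay as $\tau_2\to\infty$ and then by their dependence on $\tau_1$. All vectors with the same pair contribute with the same sign. Suppose that \eqref{duality} holds. Comparing absolute values of the terms $\xi=0$ in \eqref{key} gives $K\cdot J=K\cdot J'$. The other terms then give an equality of multisets
\begin{equation}\label{multiset}
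 \big\{(\xi^2,|\xi|_J):\xi\in\mu+N\Lambda\big\}=\big\{(\xi^2,|\xi|_{J'}):\xi\in\phi\mu+N\Lambda\big\}\qquad\text{for all }\mu .
\end{equation}
By the lemma of Appendix \ref{app:lattice}, $\phi$ lifts to some $g\in O(\Lambda)$ with $|g\xi|_{J'}=|\xi|_J$. By \eqref{majorant} this means $(J'\cdot g\xi)^2=(J\cdot\xi)^2$ for all $\xi$, so $gJ=\pm J'$. This proves the theorem.

\section{M5 branes on Hirzebruch surfaces}\label{sec:F}

Following \cite{CCHS}, we parametrize the coupling of $T_N[\bF_l]$ by $J\propto Rf+b$, where $R\geq l$ and $R>0$.

\subsection{Self-dual points}

The primitive null vectors of $\Lambda$ are $\pm f$ and $\pm\tilde f$, where
\begin{equation}
 \tilde f=b+\tfrac l2f\quad(l\text{ even}),\qquad \tilde f=2b+lf\quad(l\text{ odd}).
\end{equation}
Thus $O(\Lambda)=\{\pm1,\pm s\}$, with $s$ exchanging $f$ and $\tilde f$. The class $J$ is fixed by $s$ when $J\cdot f=J\cdot\tilde f$. This means $R=(l+2)/2$ for even $l$ and $R=(l+1)/2$ for odd $l$, which is compatible with $R\geq l$ only for $l\le2$. By the theorem, the complete list of self-dualities up to charge conjugation is
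\begin{equation}\label{list}
\begin{array}{lll}
 \bF_0,\quad&R=1:\quad&\hh_{N,af+cb}=\hh_{N,cf+ab},\\[2pt]
 \bF_1,&R=1:&\hh_{N,af+cb}=\hh_{N,af+(2a-c)b},\\[2pt]
 \bF_2,&R=2:&\hh_{N,af+cb}=\hh_{N,af+(a-c)b}.
\end{array}
\end{equation}
For $N=2$ the second line is trivial, and the third is the identity $\hh_{2,f}=\hh_{2,f+b}$ of \cite{CCHS}. For $N\geq3$ all three are nontrivial. In particular $\bF_4,\bF_6,\dots$ have no self-dual point in their nef cones at any rank, although they have the same SymTFT as $\bF_0$.

\subsection{Duality defects}

Suppose that $l$ is even or $N$ is odd. Then $f,\tilde f$ is a basis of $\sD$, and $\omega=\exp(2\pi i\,f\cdot\tilde f/N)$ is a primitive $N$-th root of unity. The absolute theory $L=\langle f\rangle$ has a $\bZ_N$ symmetry. Its partition function with holonomies $A_1,A_2\in\bZ_N$ is
\begin{equation}
 Z[A_1,A_2]=\sum_{m\in\bZ_N}\omega^{mA_1}\,\hh_{N,mf+A_2\tilde f}(J).
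\end{equation}
Gauging the symmetry gives
\begin{equation}
 \widetilde Z[A_1,A_2]=\frac1N\sum_{a_1,a_2\in\bZ_N}\omega^{a_2A_1-a_1A_2}Z[a_1,a_2]
 =\sum_{m\in\bZ_N}\omega^{mA_1}\,\hh_{N,m\tilde f+A_2f}(J).
\end{equation}
We claim that
\begin{equation}\label{KW}
 sJ=J\quad\Longleftrightarrow\quad\widetilde Z[A]=Z[A]\ \text{ for all }A\quad\Longleftrightarrow\quad\widetilde Z[0]=Z[0].
\end{equation}
The first condition implies the second by \eqref{list}, and the second contains the third. Suppose that $\widetilde Z[0]=Z[0]$. By \eqref{key}, or by \eqref{shadow2} if $N=2$, the lattices $\bZ f+N\Lambda$ and $\bZ\tilde f+N\Lambda$ have the same multiset of pairs $(\xi^2,|\xi|_J)$. Comparing their shortest nonzero null vectors gives
\begin{equation}
 \min(J\cdot f,\ NJ\cdot\tilde f)=\min(J\cdot\tilde f,\ NJ\cdot f).
\end{equation}
This forces $J\cdot f=J\cdot\tilde f$ and proves \eqref{KW}.

\paragraph{Coincidences between flux sectors}
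Appendix C of \cite{CCHS} asks when two individual components can be equal. For every $N$, $l$ and $J$ the answer is
\begin{equation}
 \hh_{N,\mu}(J)=\hh_{N,\nu}(J)\quad\Longleftrightarrow\quad\nu=\pm\mu,\ \text{ or }\ sJ=J\text{ and }\nu=\pm s\mu .
\end{equation}
Only the direction from left to right remains to be shown. Assume $\nu\neq\pm\mu$, and let $\sigma$ be the real reflection that fixes $J$. The vectors with the same pair $(\xi^2,|\xi|_J)$ as $\xi$ are $\pm\xi$ and $\pm\sigma\xi$. By \eqref{key} or \eqref{shadow2}, $\sigma$ maps $\mu+N\Lambda$ into the union of the classes $\pm\nu+N\Lambda$, and the same holds with $\mu$ and $\nu$ exchanged. Hence $\mu+N\Lambda$ is covered by two cosets of $N(\Lambda\cap\sigma\Lambda)$, so $\Lambda\cap\sigma\Lambda$ has index at most $2$ in $\Lambda$. If the index is $1$, then $\sigma=s$ and we are done.

If the index is $2$, then $\sigma=s_v$ for a primitive $v\in\Lambda$. The index of such a reflection is $|v^2|/\gcd(2,v^2)$, so $v^2=-4$. The odd lattice has no such primitive vector. In the even lattice we have $v=f-2\tilde f$ up to $O(\Lambda)$, so that $\sigma f=2\tilde f$ and $\sigma\tilde f=f/2$. Shifting $\xi$ by $N\tilde f$ shifts $\sigma\xi$ by $\frac N2f$. It follows that $2\nu\equiv\frac N2f$, and likewise $2\mu\equiv\frac N2f$. Both fluxes therefore lie in the set $\{\pm\frac N4f,\ \pm\frac N4f+\frac N2\tilde f\}$. Since $\nu\ne\pm\mu$, one of them is $\pm\frac N4f$. Its image under $\sigma$ is $\pm\frac N2\tilde f$, which is not in this set, a contradiction.

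\section{M5 branes on del Pezzo surfaces}\label{sec:dP}

\subsection{Self-dual points}

On $dP_l$ a root is a class $\alpha$ with $\alpha^2=-2$ and $K\cdot\alpha=0$. Let $W_J$ be the finite group generated by the reflections in the roots and $(-1)$-curves orthogonal to $J$. The stabilizer of $K$ in $O(\Lambda)$ is the Weyl group $W(E_l)$ \cite{Manin}, and the stabilizer of a vector in a finite reflection group is generated by the reflections it contains \cite[Section 1.12]{Hum}. So \eqref{factor} shows that $W_J$ is the full stabilizer of $J$ in $O(\Lambda)$. By the theorem, the group of self-dualities is
\begin{equation}\label{group}
 G_N(J)=\text{the image of }\{\pm1\}\times W_J\text{ in }\mathrm{Aut}(\sD).
\end{equation}
For $N\geq3$, reduction modulo $N$ is injective on finite groups of integer matrices by Minkowski's lemma. Thus $G_N(J)\cong\{\pm1\}\times W_J$ does not depend on the number of branes.

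\subsection{Duality defects}

To see which self-dualities move a polarization $L$, let $v$ be a root or a $(-1)$-curve. Write $v\cdot L=k\bZ/N\bZ$ with $k\mid N$. Since $L=L^\perp$, we have $av\in L$ exactly when $N/k$ divides $a$. Pairing $(N/k)v\in L$ with $v$ shows that $k^2$ divides $N|v^2|$. The reflection $s_v$ preserves $L$ exactly when $(2k/|v^2|)v\in L$, that is, when $N|v^2|$ divides $2k^2$. Hence
\begin{equation}
 s_vL=L\quad\Longleftrightarrow\quad N|v^2|\in\{k^2,2k^2\}.
\end{equation}
Suppose that $N$ is neither a square nor twice a square. Then $s_v$ moves every polarization, and we conclude:
\begin{quote}
An absolute theory of $T_N[dP_l]$ has a self-duality that moves its polarization if and only if $J$ is orthogonal to a root or to a $(-1)$-curve.
\end{quote}
The corresponding defects cannot be made invertible by choosing another absolute theory. The condition on $N$ parallels the known criterion for group-theoretical duality defects, see \cite{SZ}.

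\subsection{Examples}

\paragraph{$\bP^2$}
Here $G_N(h)=\{\pm1\}$, although the SymTFT can have more symmetry. For $N=15$ the map $\mu\mapsto4\mu$ preserves the modular $S$ and $T$ matrices, but by the theorem it does not preserve the partition vector.

\paragraph{$dP_5$}
Absolute theories exist for every $N$. Indeed, a representation of $N$ as a sum of four squares gives, by quaternion multiplication, four orthogonal vectors of square $-N$ in the span of $e_2,\dots,e_5$. Together with $h-e_1$ they generate an isotropic subgroup of order $N^3$, which is a polarization. For $N\geq3$ and $J\propto-K$ the self-duality group is $\{\pm1\}\times W(D_5)$. At $J=h$ it is the product of $\{\pm1\}$ with the signed permutations of the $e_i$. For generic $J$ it is $\{\pm1\}$.

\appendix

\section{Convergence and poles}\label{app:analytic}

\paragraph{The holomorphic series}
On $\bP^2$, Manschot \cite{Man14} expresses $B_{r,0}H_{r,c}$ as a finite sum of eta and theta quotients times generalized Appell functions. The latter are sums over positive definite lattices with denominators $1-y^{2m}q^j$, where $0<m\le r$ and $j\in\bZ$. For $|\im z|<1$ and large $\tau_2$, the function $B_{r,0}$ has no zeros and the only poles are at $y^{2m}=1$. Away from them the $q$-series converges locally uniformly.

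This property is preserved by \eqref{BU}. To see that it is preserved by \eqref{WC} for $J_0,J\in\cC$, note that on the support of the kernel summation by parts gives
\begin{equation}\label{parts}
 \sum_ir_i(J_0\cdot x_i)(J\cdot x_i)=\sum_{k=1}^{n-1}\big(J_0\cdot(x_k-x_{k+1})\big)\sum_{i\le k}r_iJ\cdot x_i\le0 .
\end{equation}
Hence $-\sum r_ix_i^2\geq\sum r_iQ(x_i)$, where $Q(x)=-x^2+2(J_0\cdot x)(J\cdot x)/(J_0\cdot J)$. This form is positive definite. Indeed, in an orthonormal frame with $J,J_0=(\cosh t,\pm\sinh t,0,\dots)$, its value on $(u_0,u_1,\dots)$ is $(u_0^2+u_1^2)/\cosh2t+\sum_{j\geq2}u_j^2$. So the lattice sums in \eqref{WC} converge for all $\tau$ and $z$.

This covers all $dP_l$. The surface $\bF_0$ is reached by blowing down $dP_2$ and dividing by $B_{r,0}$. The remaining $\bF_l$ are covered by the reduction in Section \ref{sec:theorem}.

\paragraph{The completion}
Put $\|a\|^2=\sum r_ia_i^2$. As in \eqref{parts}, the function averaged in \eqref{hhat} vanishes outside the half-space $\sum r_ia_it_i\le0$. The center of the Gaussian \eqref{gauss} is at distance at least $\|a\|-O(1)$ from this half-space. So $\Phi_\gamma$ and $\partial_\beta\Phi_\gamma$ are bounded by $\exp(-2\pi\tau_2\|a\|^2+O(1+\|a\|))$, locally uniformly in $(\tau,z)$. After multiplication by $X_\gamma$ the bound becomes
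\begin{equation}
 \exp\Big(-\pi\tau_2\sum_ir_i|x_i|_J^2+O\Big(1+\sum_i|x_i|_J\Big)\Big).
\end{equation}
Only finitely many different products $\prod H_{r_i,\mu_i}$ occur in \eqref{hhat}. The coefficient of each is therefore a convergent lattice sum. It can be differentiated term by term, and its derivative is continuous in $z$, also at $z_0$. This justifies the limit taken in \eqref{key}.

\paragraph{The pole at $z_0$}
Choose a generic ample class $J_0$ and set $y_m=-(-y)^m$. Let $I_\Gamma$ be the invariant of the stack of Gieseker semistable sheaves with Chern character $\Gamma$, normalized like the coefficients of $H$. Since $K\cdot J_0<0$, a theorem of Manschot and Mozgovoy \cite[Theorem 1.1]{MM} applies. In our sign convention it states that, along each ray of Chern characters,
\begin{equation}
 1+\sum_\Gamma I_\Gamma\,t^\Gamma=\exp\Big(\sum_{m\geq1}\sum_\Gamma\frac{\Omega_\Gamma(y_m)}{m\,(y_m-y_m^{-1})}\,t^{m\Gamma}\Big).
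\end{equation}
Here $\Omega_\Gamma$ is a Laurent polynomial, the symmetrized intersection Poincar\'e polynomial of the moduli space.

The $m$-th denominator vanishes at $z_0$ only if $d$ divides $m$. So $I_\Gamma$ is regular at $z_0$ in rank less than $d$. In rank $d$ the only singular term has $m=d$ and comes from rank one. Passing from Gieseker to slope semistability by the Harder-Narasimhan filtration, and from $J_0$ to $J$ by \eqref{WC}, adds at each order in $q$ finitely many products of invariants of lower rank, multiplied by powers of $y$. Thus the $q$-coefficients of $H_{r,c}(J)$ for $r<d$, and those of
\begin{equation}
 H_{d,c}(J)-\frac{[c\in d\Lambda]}d\,H_1\big|_{q\to q^d,\ y\to y_d}\,,
\end{equation}
are regular at $z_0$. These series converge uniformly on a small circle around $z_0$, so by the maximum principle their sums are regular too. Finally, $(y-y^{-1})H_1\to\eta(\tau)^{-\chi}$ as $y\to\pm1$, and $y_d-y_d^{-1}=(-1)^d4\pi i\,d\,(z-z_0)+\dots$. This gives \eqref{residue}.

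\section{Reconstruction of the lattice}\label{app:lattice}

The study of a lattice through short vectors in residue classes goes back to Voronoi, see \cite{CS} for classes modulo $2$. We need the following statement, in which $|\cdot|=|\cdot|_J$ and $|\cdot|'=|\cdot|_{J'}$ have inner products $(\,,)$ and $(\,,)'$.

\begin{lemma}
Let $N\geq3$ and suppose that $\phi\in\mathrm{Aut}(\Lambda/N\Lambda)$ satisfies \eqref{multiset}. Then $\phi$ is the reduction of some $g\in O(\Lambda)$ with $|g\xi|'=|\xi|$ for all $\xi$.
\end{lemma}

\begin{proof}
We build $g$ on an increasing chain of sublattices, starting from $0$. Suppose that we have sublattices $M,M'$ and an isomorphism $g:M\to M'$ which preserves the intersection form, carries $|\cdot|$ to $|\cdot|'$, and satisfies $gm\equiv\phi m$ modulo $N\Lambda$. Suppose also that $M$ is generated by vectors that are no longer than any vector outside $M$.

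Equation \eqref{multiset} remains true after removing the vectors of $M$ on the left and those of $M'$ on the right. In particular $M=\Lambda$ exactly when $M'=\Lambda$, and then we are done. Otherwise the shortest vectors outside $M$ and outside $M'$ have the same length $\delta$. We can choose such vectors $v\notin M$ and $v'\notin M'$ with $v'\equiv\phi v$ and $v'^2=v^2$.

Call $m\in M\setminus\{0\}$ indecomposable if $(x,m+x)>0$ for all $x\in M\setminus\{0,-m\}$. If this fails for some $x$, then $m$ is the sum of the strictly shorter vectors $-x$ and $m+x$. So $M$ is generated by indecomposable vectors $m$ with $|m|\le\delta$. For such an $m$ put $m'=gm$, $a=(v,m)$ and $a'=(v',m')'$. We claim that
\begin{equation}\label{claim}
 a=a',\qquad v\cdot m=v'\cdot m' .
\end{equation}
By exchanging the two sides and changing the sign of $m$ if necessary, we may assume that $a\le-|a'|$.

By \eqref{multiset} there is a vector $u=v'+m'+Nx$, with $x\in\Lambda$, that has the same length and square as $v+m$. Then
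\begin{equation}
 N|x|'\le|v+m|+|v'+m'|'\le\sqrt{4\delta^2+4|m|^2+4(a+a')}\le\sqrt8\,\delta .
\end{equation}
Since $N\geq3$, we get $|x|'<\delta$ and hence $x\in M'$. Now
\begin{equation}
\begin{aligned}
 2(a-a')&=|u|'^2-|v'+m'|'^2\\
 &=N\Big\{\big(|v'+x|'^2-|v'|'^2\big)+2(x,m'+x)'+(N-3)|x|'^2\Big\}.
\end{aligned}
\end{equation}
The left side is at most zero. The three terms in braces are nonnegative: the first because $v'+x\notin M'$, and the second because $m'$ is indecomposable. So $a=a'$ and all three terms vanish. The second then gives $x=0$ or $x=-m'$. For $x=-m'$ the first term would be $|m|^2-2a'>0$. Hence $x=0$, so $(v'+m')^2=(v+m)^2$, which proves \eqref{claim}.

We have found generating sets of $M+\bZ v$ and $M'+\bZ v'$ with the same Gram matrices, both for the definite forms and for the intersection form. By definiteness they satisfy the same linear relations. So $v\mapsto v'$ extends $g$, and all the assumptions hold for the larger sublattices. An increasing chain of sublattices is finite, which completes the proof.
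\end{proof}

\section{Dualities of the rank two partition function}\label{app:two}

For $N=2$, equations \eqref{hhat}--\eqref{dPhi} give
\begin{equation}\label{shadow2}
 \partial_{\bar z}\hh_{2,\mu}(J)=\frac{i\,K\cdot J}{\sqrt{\tau_2}}\,H_1^2\sum_{\xi\in\mu+2\Lambda}y^{K\cdot\xi}\,q^{-\xi^2/4}\,e^{-\pi\tau_2(J\cdot\xi-2\beta K\cdot J)^2}.
\end{equation}
Suppose that \eqref{duality} holds. For real $z$ the term $\xi=0$ again gives $K\cdot J=K\cdot J'$. After we remove the common factor $\exp(-4\pi\tau_2\beta^2(K\cdot J)^2)$, each term of the sum is the exponential of a linear function of $\tau_1$, $\tau_2$, $\mathrm{Re}\,z$ and $\im z$. Separating these exponentials shows that for each $\xi\in\Lambda$ there is a $\xi'$ with
\begin{equation}\label{match}
 \xi'\equiv\phi\xi\pmod2,\qquad\xi'^2=\xi^2,\qquad K\cdot\xi'=K\cdot\xi,\qquad J'\cdot\xi'=J\cdot\xi .
\end{equation}
In particular $\phi$ preserves squares modulo $4$. It therefore preserves the pairing modulo $2$ and the characteristic class $K$ modulo $2$. As in Section \ref{sec:theorem}, we may take $S$ to be $\bF_0$ or $dP_l$.

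\paragraph{Lifting $\phi$}
We first show that $\phi$ is induced by an isometry $w$ fixing $K$. On $\bF_0$ it must permute $f$ and $b$, so this is clear. On $dP_l$ we use induction on $l$, the case $l=0$ being trivial. Write $\phi e_l=u_0h+\sum u_ie_i$ with coefficients in $\{0,1\}$, and let $p$ be the number of $i\geq1$ with $u_i=1$. Then $u_0-p\equiv-1\pmod4$ and $\phi e_l\not\equiv K$.

If $u_0=1$, then $p\geq2$ and some $u_k$ vanishes. The reflection in $h-e_i-e_j-e_k$ with $u_i=u_j=1$ lowers $p$ by one. If $u_0=0$ and $p>1$, then $p\geq5$, and the same reflection with $u_i=u_j=u_k=1$ lowers $p$ by three. Repeating these steps we reach $u_0=0$ and $p=1$, and after a permutation $\phi e_l=e_l$. Now $\phi$ preserves the orthogonal complement of $e_l$, and the induction hypothesis applies.

Replacing $(\phi,J')$ by $(w^{-1}\phi,w^{-1}J')$, we may assume that $\phi=1$.

\paragraph{Recovering $J$}
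On $\bF_0$ the only classes with $\xi^2=0$ and $K\cdot\xi=-2$ are $f$ and $b$. They differ modulo $2$, so \eqref{match} gives $J'=J$.

On $dP_l$, apply \eqref{match} to a class $e$ with $e^2=K\cdot e=-1$, and write $e'=e+2x$. Then $K\cdot x=0$, so $x^2$ is even, and $e\cdot x=-x^2$. The projection $e_\perp=e+K/K^2$ of $e$ to the negative definite space $K^\perp$ has square $-1-1/K^2$. The Cauchy-Schwarz inequality for $e_\perp$ and $x$ gives
\begin{equation}
 -x^2\le1+\frac1{K^2}.
\end{equation}
For $l\le7$ this forces $x=0$. Then $J$ and $J'$ have the same pairing with $K$ and with all $e_i$, so $J'=J$ and we take $g=1$.

For $l=8$, either $x=0$ or equality holds and $x$ is proportional to $e_\perp$. In both cases $e'_\perp=\pm e_\perp$. The vectors $e_\perp$ are all the roots of $E_8$, so $(J'\cdot\alpha)^2=(J\cdot\alpha)^2$ for every root $\alpha$. A quadratic form on $K^\perp$ is determined by its values on the roots, because the subsystem $A_8$ contains a basis whose pairwise differences are roots. Hence the projections of $J$ and $J'$ to $K^\perp$ agree up to sign. If the sign is positive we take $g=1$. If it is negative we take the Bertini involution $g\xi=-\xi+2(K\cdot\xi)K$, which is the identity modulo $2$. This completes the proof of the theorem for $N=2$.

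\end{document}
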